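\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{COR}{Corollary}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial_\infty}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Closing polygons in Hadamard spaces, and a characterization of Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A weighted configuration at infinity of a Hadamard space prescribes the directions and lengths of the sides of a polygonal path. We determine, in every Hadamard space, how nearly such a path can be closed. For stable configurations it can be closed exactly if the telescopic dimension is finite, but not in general. Balser proved that in a Euclidean building it can be closed for all semistable configurations. We show that this property characterizes Euclidean buildings among locally compact, geodesically complete Hadamard spaces of finite dimension.
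\end{abstract}

\noindent
Section~1 fixes the notation and lists the results we quote. To a weighted configuration $c$ on $\bd X$ belongs a weak contraction $\Phi_c$ of $X$, whose fixed points are the first vertices of the polygons with Gauss map $c$. We measure the failure of semistability by
\[
\delta(c):=\max\Big\{0,\ -\inf_{\bd X}\slope_c\Big\}.
\]
Section~2 studies the spaces in which all semistable configurations are Gauss maps. In Section~3 we obtain the following.

\begin{mainthm}
Let $X$ be a Hadamard space.
\begin{enumerate}
\item Every weighted configuration $c$ on $\bd X$ satisfies
\[
\inf_{x\in X}d(x,\Phi_c(x))=\delta(c).
\]
\item If $X$ has finite telescopic dimension or is locally compact, then every stable configuration is a Gauss map of a polygon. For arbitrary Hadamard spaces this is false.
\item Let $X$ be locally compact, geodesically complete and finite-dimensional. Then every semistable configuration is a Gauss map of a polygon if and only if $X$ is a Euclidean building.
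\end{enumerate}
\end{mainthm}

Part~2 covers all finite-dimensional and all Gromov hyperbolic Hadamard spaces; Theorem~\ref{stable} is a more general version. Part~3 assumes neither a group action nor a cell structure. From part~1 we deduce:

\begin{COR}
A weighted configuration on the boundary of a Hadamard space $X$ is semistable if and only if it becomes a Gauss map in some ultralimit $\lim_\omega(X,x_j)$. If $X$ is a Euclidean building, then for every configuration $c$, semistable or not, there is a point $x$ with $d(x,\Phi_c(x))=\delta(c)$.
\end{COR}

The problem goes back to Kapovich, Leeb and Millson \cite{KLM1,KLM2}, who showed that Gauss maps are semistable and settled the case of symmetric spaces. The closest earlier result is the main theorem of Balser \cite{Ba}. It consists of the locally compact case of part~2 and the implication ``if'' of part~3. We quote the latter and do not reprove it. Formulas analogous to part~1 are known for gradient flows of convex functions \cite{Xi,HS}; see also \cite{KM,CL} for the existence of a steepest ray.

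For part~3 we use polygons to show that certain sets of antipodes are countable, and then apply the rigidity theorems of Lytchak \cite{Ly} and Leeb \cite{Le}. These say nothing about discrete Tits boundaries. That case rests on a characterization of trees (Proposition~\ref{tree}):

\begin{proposition*}
A locally compact, geodesically complete Hadamard space of finite dimension in which any two asymptotic rays share a subray is a tree.
\end{proposition*}

Section~4 comments on the hypotheses of part~3.

\section{Introduction}

\subsection{Hadamard spaces}

Our general reference is \cite{BH}. Throughout, $X$ is a Hadamard space. Its boundary $\bd X$ carries the Tits angle $\angle$, which makes it a complete CAT(1) space. Two points at distance $\pi$ are \emph{antipodes}. A \emph{round $k$-sphere} is an isometric copy of the unit sphere $S^k$. We write $B(p,r)$ and $\bar B(p,r)$ for open and closed balls, $\Sigma_p$ for spaces of directions, and $X^\omega$ for the ultraproduct of $X$. A \emph{weak contraction} is a 1-Lipschitz self-map.

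For $\xi\in\bd X$ and $m>0$, the weak contraction $\phi_{\xi,m}$ moves each point $x$ by the distance $m$ along the ray $\overline{x\xi}$. The Busemann function $b_\eta$ is convex, and its derivative in a direction $v$ at $x$ is $-\cos\angle_x(v,\eta)$. Along a ray to $\xi$ this derivative increases to $-\cos\angle(\xi,\eta)$; see \cite[sect.~2.2]{KLM2}. Hence
\begin{equation}\label{step}
b_\eta(\phi_{\xi,m}(x))-b_\eta(x)\le -m\cos\angle(\xi,\eta),
\end{equation}
and equality forces $\angle_x(\xi,\eta)=\angle(\xi,\eta)$. The derivative formula also shows that $u=b_\eta-b_{\eta'}$ satisfies
\begin{equation}\label{lip}
|u(x)-u(x')|\le d(x,x')\sup_{p\in\overline{xx'}}\angle_p(\eta,\eta')\le d(x,x')\,\angle(\eta,\eta').
\end{equation}

For antipodes $\eta,\xi$ let $P(\eta,\xi)$ be the union of the lines joining them. If it is non-empty, it is closed and convex and splits as $\R\times Y$. Its boundary is then the spherical suspension of $\bd Y$ with poles $\eta,\xi$.

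\begin{lemma}\label{parallel}
If $P(\eta,\xi)\neq\emptyset$, then it is the set of minima of $b_\eta+b_\xi$, and its boundary contains every $\zeta$ with $\angle(\eta,\zeta)+\angle(\zeta,\xi)=\pi$.
\end{lemma}
\begin{proof}
Points on a line from $\xi$ to $\eta$ are minima by the triangle inequality. If $x$ is a minimum, then $b_\xi$ grows with unit speed along $\overline{x\eta}$, so $\angle_x(\eta,\xi)=\pi$. Finally, $b_\eta+b_\xi$ has asymptotic slope zero on $\overline{x\zeta}$. Being convex, it does not increase along this ray.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{escape}
Let $\Psi$ be a weak contraction of $X$ without fixed points, and let $o\in X$. Then there are points $x_j$ with $d(o,x_j)\to\infty$ and $x_j\in\overline{o\,\Psi(x_j)}$.
\end{lemma}
\begin{proof}
Send $x$ to the point of $\overline{o\,\Psi(x)}$ at distance $\frac{j}{j+1}d(o,\Psi(x))$ from $o$. This map is a strict contraction. Its fixed point $x_j$ satisfies $d(x_j,\Psi(x_j))=d(o,x_j)/j$. Suppose a subsequence is bounded. Then $\limsup d(\cdot,x_j)^2$, taken along it, has a unique minimum and does not increase under $\Psi$. So $\Psi$ has a fixed point.
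\end{proof}

\subsection{Dimension}

Dimension means geometric dimension \cite{Kl}; for separable spaces this is the topological dimension. Passing to a space of directions lowers it by at least one. Spherical suspension and multiplication by a half-line raise it by one. Hadamard spaces of dimension at most one are trees. The \emph{telescopic dimension} of $X$ is the supremum of the dimensions of its asymptotic cones; it is at most $\dim X$ \cite{CL}. We use three facts.

\begin{itemize}
\item[(D1)] A CAT(1) space has dimension $\le k$ if and only if $H_j(U,V)=0$ for all $j>k$ and all open sets $V\subset U$ \cite{Kl}.
\item[(D2)] Let $X$ have finite telescopic dimension. Then $\dim\bd X<\infty$, and the members of a chain of non-empty closed convex subsets have a common point or a common boundary point at infinity \cite[Thm.~1.1, Prop.~2.1]{CL}.
\item[(D3)] Let $X$ be locally compact, geodesically complete and of dimension $n<\infty$. Then $X$ has a non-empty open subset which is locally biLipschitz to $\R^n$ and whose complement has $n$-dimensional Hausdorff measure zero \cite[Thms.~1.1, 1.2]{LN}.
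\end{itemize}

\subsection{Euclidean buildings}

Buildings are understood as in \cite{KL}, and they need not be thick. Geodesically complete trees are Euclidean buildings, and so are finite products of Euclidean buildings. A spherical building of positive dimension which is not a spherical join has a thick irreducible structure \cite[sect.~3]{KL}. We need the following theorems.

\begin{itemize}
\item[(B1)] A finite-dimensional geodesically complete CAT(1) space is a spherical join or a building if it has a non-empty proper closed subset containing all antipodes of each of its points \cite{Ly}.
\item[(B2)] If $X$ is geodesically complete, every join decomposition of $\bd X$ comes from a product decomposition of $X$ \cite[II.9.24]{BH}.
\item[(B3)] If $X$ is locally compact and geodesically complete, and $\bd X$ is a connected thick irreducible spherical building, then $X$ is a symmetric space of non-compact type or a Euclidean building \cite{Le}.
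\end{itemize}

\subsection{Weighted configurations at infinity}

A \emph{weighted configuration} $c$ is a finite sequence $(\xi_1,m_1),\dots,(\xi_n,m_n)$ with $\xi_i\in\bd X$ and $m_i>0$. Put $M:=\sum m_i$ and
\[
b_c:=\sum m_ib_{\xi_i},\qquad
\slope_c(\eta):=-\sum m_i\cos\angle(\xi_i,\eta),\qquad
\Phi_c:=\phi_{\xi_n,m_n}\circ\dots\circ\phi_{\xi_1,m_1}.
\]
Thus $\slope_c(\eta)$ is the asymptotic slope of $b_c$ on rays to $\eta$. One calls $c$ \emph{semistable} if $\slope_c\ge0$, and \emph{stable} if $\slope_c>0$. It is a \emph{Gauss map} of the polygon $(x_1,\dots,x_n)$ if $x_{i+1}=\phi_{\xi_i,m_i}(x_i)$ for all $i$ modulo $n$.

Estimates of the following kind are familiar from incremental optimization methods \cite{Bac,GLLN}.

\begin{lemma}\label{basic}
For all $o,x\in X$,
\[
d(o,\Phi_c(x))^2\le d(o,x)^2-2\big(b_c(x)-b_c(o)\big)+M^2.
\]
\end{lemma}
\begin{proof}
For $\rho=\overline{x\xi}$ and $t>m$, comparison gives
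\[
d(o,\rho(m))^2\le(1-\tfrac mt)\,d(o,x)^2+\tfrac mt\,d(o,\rho(t))^2-m(t-m).
\]
As $t\to\infty$, the right side tends to $d(o,x)^2-2m(b_\xi(x)-b_\xi(o))+m^2$. Apply this to the $n$ steps of $\Phi_c$ and add. It remains to note that the starting point $x_i$ of the $i$-th step satisfies $b_{\xi_i}(x_i)\ge b_{\xi_i}(x)-\sum_{j<i}m_j$.
\end{proof}

\section{Antipodes, round spheres, and merging rays}

\subsection{The polygon property}

\begin{definition}
$X$ has the \emph{polygon property} if every semistable configuration on $\bd X$ is a Gauss map of a polygon in $X$.
\end{definition}

We use this property only through the next lemma.

\begin{lemma}\label{uses}
Let $X$ have the polygon property.
\begin{enumerate}
\item[(a)] Every closed convex subset of $X$ has the polygon property.
\item[(b)] If $\xi_1,\dots,\xi_l$ are antipodes of $\eta$, then $\bigcap_iP(\eta,\xi_i)\ne\emptyset$.
\item[(c)] Let $\eta$ be an interior point of a geodesic $\overline{\zeta\zeta'}\subset\bd X$ of length less than $\pi$, and let $\xi$ be an antipode of $\eta$. Then there is $x\in P(\eta,\xi)$ such that $y:=\phi_{\zeta,1}(x)$ lies in $P(\eta,\xi)$ and $b_\eta(y)-b_\eta(x)=-\cos\angle(\zeta,\eta)$.
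\end{enumerate}
\end{lemma}
\begin{proof}
(a) A semistable configuration on the boundary of the subset is semistable on $X$, by \cite[Prop.~3.4]{Ba} or Theorem~\ref{gap} below. Since $\Phi_c$ preserves the subset, the nearest point projection of a fixed point is fixed.

For (b) and (c), consider a polygon with Gauss map $c$, where $\slope_c(\eta)=0$. Summing \eqref{step} over its sides shows that equality holds for each side. In particular, a side directed towards an antipode $\xi$ of $\eta$ lies on a line from $\eta$ to $\xi$. Note also that
\begin{equation}\label{anti}
\cos\angle(\theta,\eta)+\cos\angle(\theta,\xi)\le0\qquad\text{for all }\theta\in\bd X.
\end{equation}

(b) Take the configuration $\xi_1,\eta,\xi_2,\eta,\dots,\xi_l,\eta$ with all weights one. It is semistable by \eqref{anti}, and its slope at $\eta$ is zero. Each side towards $\xi_i$ lies on a line from $\eta$ to $\xi_i$, so the next side retraces it. Hence the first vertex lies in every $P(\eta,\xi_i)$.

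(c) The geodesic $\overline{\zeta\zeta'}$ spans a flat sector in the Euclidean cone over $\bd X$. In this sector, $\zeta+m\zeta'=2t\eta$ for some $m,t>0$. For $\theta\in\bd X$, the function $v\mapsto-|v|\cos\angle(\theta,v)$ is a Busemann function of the cone. It is convex and homogeneous, so
\[
\cos\angle(\theta,\zeta)+m\cos\angle(\theta,\zeta')\le2t\cos\angle(\theta,\eta),
\]
with equality for $\theta=\eta$. By \eqref{anti}, the configuration $(\xi,t),(\zeta,1),(\xi,t),(\zeta',m)$ is semistable with slope zero at $\eta$. Let $x,y$ be the second and third vertex of a corresponding polygon.
\end{proof}

\subsection{Counting antipodes}

\begin{definition}
Let $C\subset\bd X$ be compact, and let $C_0\subset C$ be non-empty and relatively open. The pair $(C,C_0)$ has the \emph{extension property} if there is $r>0$ as follows. Whenever $q\in C_0$, $\zeta\in\bd X\setminus\{q\}$ and $0<s\le\min\{r,\pi-\angle(\zeta,q)\}$, some $q'\in C$ satisfies
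\[
\angle(q,q')=s\quad\text{and}\quad\angle(\zeta,q')=\angle(\zeta,q)+s.
\]
\end{definition}

The following lemma is the main step towards the building structure. Its proof shows that the sets $P(\eta,\xi)$, for fixed $\xi$, are too far from each other to be uncountable in number.

\begin{lemma}\label{countable}
Let $X$ be separable with the polygon property, and let $(C,C_0)$ have the extension property. For $\xi\in\bd X$, let $A$ be the set of antipodes of $\xi$ in $C_0$. Then $A$ is countable. If $A\neq\emptyset$, it has an isolated point. Every isolated point $\eta$ of $A$ has a neighborhood in $C$ which is contained in $\bd P(\eta,\xi)$.
\end{lemma}
\begin{proof}
We may assume $r\le\pi/6$. Choose $0<\eps\le r/2$ such that two points at distance $\le\eps$ subtend an angle $\le\pi/3$ at any point whose distances from them lie in $[r/2,\pi/2]$. Let $\zeta_1,\dots,\zeta_N$ be an $\eps$-net in $C$.

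Let $\eta\in A$. If $0<\angle(\eta,\zeta_i)<\pi$, the geodesic $\overline{\zeta_i\eta}$ extends beyond $\eta$. Then Lemma~\ref{uses}(c), with $\zeta=\zeta_i$, provides a point $x_i(\eta)\in P(\eta,\xi)$. For the other indices choose $x_i(\eta)\in X$ arbitrarily.

Consider $\eta,\eta'\in A$ with $0<\alpha:=\angle(\eta,\eta')\le r$. Extend $\overline{\eta\eta'}$ beyond $\eta'$ by the length $r$ to a point of $C$, and pick $\zeta_i$ within $\eps$ of that point. The first variation formula along $\overline{\eta\eta'}$ gives
\[
\cos\angle(\eta',\zeta_i)-\cos\angle(\eta,\zeta_i)\ge\kappa\alpha,\qquad\kappa:=\tfrac12\sin\tfrac r2.
\]
Put $x=x_i(\eta)$, $y=\phi_{\zeta_i,1}(x)$, $x'=x_i(\eta')$ and $u=b_{\eta'}-b_\eta$. By the choice of $x$, and by \eqref{step} for $\eta'$, we have $u(y)-u(x)\le-\kappa\alpha$. Since $x'$ minimizes $b_{\eta'}+b_\xi$ and $y$ minimizes $b_\eta+b_\xi$, we also have $u(x')\le u(y)$. With \eqref{lip},
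\[
\kappa\alpha\le u(x)-u(x')\le\alpha\,d(x,x').
\]
So $d(x,x')\ge\kappa$. Therefore the points $(\eta,x_1(\eta),\dots,x_N(\eta))$, $\eta\in A$, are uniformly separated in the separable space $C\times X^N$. Thus $A$ is countable.

Since $A$ is locally compact, it has an isolated point by Baire's theorem, unless it is empty. Let $\eta$ be isolated, and let $q\in C\setminus\{\eta\}$ be close to $\eta$. Then $s:=\pi-\angle(\xi,q)$ satisfies $0<s\le\angle(q,\eta)$. Extending $\overline{\xi q}$ by $s$ yields a point of $A$ close to $\eta$, which must be $\eta$. Hence $\angle(\xi,q)+\angle(q,\eta)=\pi$. Now apply Lemmas~\ref{uses}(b) and~\ref{parallel}.
\end{proof}

\subsection{Round spheres}

Supports of top-dimensional homology classes have the extension property. This idea is taken from \cite{BKS}; we prove the local version that we need.

\begin{lemma}\label{support}
Suppose $1\le k:=\dim\bd X<\infty$. There is a pair $(C,C_0)$ with the extension property such that every closed convex set $W\subset\bd X$ containing a non-empty relatively open subset of $C_0$ has dimension $k$.
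\end{lemma}
\begin{proof}
If $K$ is a closed subset of an open set $U\subset\bd X$, put $H(K):=H_k(U,U\setminus K)$. By excision this does not depend on $U$. Classes can be restricted to closed subsets of $K$. If $K$ is the union of closed subsets $K_1,K_2$, then (D1) and the Mayer--Vietoris sequence give an exact sequence
\begin{equation}\label{mv}
0\to H(K)\to H(K_1)\oplus H(K_2)\to H(K_1\cap K_2).
\end{equation}
A class vanishing at a point vanishes on a neighborhood of it in $K$. It also vanishes on every closed set missing the compact image of a representing chain. So \eqref{mv}, applied finitely often, shows that a class which vanishes at all points of $K$ is zero.

By (D1) there is therefore a point $p$ with $H(\{p\})\ne0$. For small $r>0$, a non-zero element extends to a class $\sigma\in H(\bar B(p,2r))$. The set $C$ of points at which $\sigma$ is non-zero is compact. Put $C_0:=C\cap B(p,r)$. We claim:
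\begin{itemize}
\item[$(*)$] Let $q\in C_0$ and $0<s\le r$. Let $K\ni q$ be closed in an open set containing $\bar B(q,s)$, and assume $H(K)=0$. Then $K\cap C$ contains a point at distance $s$ from $q$.
\end{itemize}
Indeed, put $K_1=K\cap\bar B(q,s)$ and $K_2=K\setminus B(q,s)$. By \eqref{mv}, the map $H(K_1)\to H(K_1\cap K_2)$ is injective. So $\sigma$ is non-zero on $K_1\cap K_2$, and hence at one of its points.

To prove the extension property, first let $\angle(\zeta,q)+s<\pi$. Take $U=B(\zeta,\pi)$ and $K=\{z\in U: q\in\overline{\zeta z}\}$. Both $U$ and $U\setminus K$ contract to $\zeta$ along geodesics. So $H(K)=0$, and $(*)$ provides $q'$. The case $\angle(\zeta,q)+s=\pi$ follows by compactness of $C$.

Now let $q\in C_0$, and let $U$ be a small open ball around $q$ with $C\cap U\subset W$. Let $\pr:U\to W\cap U$ be the nearest point projection \cite[II.2.6]{BH}, and put $K=\pr^{-1}(q)$. Moving each $z$ along $\overline{z\,\pr(z)}$ retracts $(U,U\setminus K)$ onto $(W\cap U,(W\cap U)\setminus\{q\})$. If $\dim W<k$, it follows that $H(K)=0$. As $K\cap C=\{q\}$, this contradicts $(*)$.
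\end{proof}

\begin{lemma}\label{sphere}
Let $X$ be separable with the polygon property. Suppose that $\bd X$ is non-empty of dimension $k<\infty$, and that each of its points has an antipode. Then $\bd X$ contains a round $k$-sphere.
\end{lemma}
\begin{proof}
We use induction on $k$; the case $k=0$ is clear. Take $(C,C_0)$ from Lemma~\ref{support}, and let $\xi$ be an antipode of a point of $C_0$. By Lemma~\ref{countable}, there is an antipode $\eta\in C_0$ of $\xi$ such that $W:=\bd P(\eta,\xi)$ contains a neighborhood of $\eta$ in $C$. Write $P(\eta,\xi)=\R\times Y$. Then $\dim W=k$, so $\dim\bd Y=k-1$.

For $v\in\bd Y$, the geodesic $\overline{v\eta}$ extends slightly beyond $\eta$ to a point of $C\cap W$. The meridian of the suspension $W$ through this point meets $\bd Y$ in an antipode of $v$. By Lemma~\ref{uses}(a), the induction hypothesis thus applies to $Y$. Suspend the resulting round $(k-1)$-sphere.
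\end{proof}

As in \cite{BL,St}, we recognize buildings with the help of regular points.

\begin{proposition}\label{joinOrBuilding}
In the situation of Lemma~\ref{sphere}, let $k\ge1$. Then $\bd X$ is a spherical join or a spherical building.
\end{proposition}
\begin{proof}
Let $S$ be any round $k$-sphere. For $q\in S$, every direction in $\Sigma_q(\bd X)$ has an antipode in the top-dimensional sphere $\Sigma_qS$ \cite[Lemma~2.1]{BL}. So geodesics ending in $S$ extend inside $S$, and $(S,S)$ has the extension property with $r=\pi$. Let $A_S(\xi)$ be the set of antipodes of $\xi$ in $S$. It is non-empty, compact and, by Lemma~\ref{countable}, countable. Extension of geodesics and the triangle inequality give
\begin{equation}\label{distance}
\angle(\xi,q)=\pi-\dist(q,A_S(\xi))\qquad\text{for all }q\in S.
\end{equation}
Hence $A_S(\xi)$ depends continuously on $\xi$ in the Hausdorff metric. Moreover, if $A_S(\xi)$ is a single point, then $\xi\in S$: take for $q$ the opposite point of $S$.

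Let $\eta$ be isolated in $A_S(\xi)$. By Lemma~\ref{countable}, a ball around $\eta$ in $S$ lies in the suspension $\bd P(\eta,\xi)$. The meridians extending its radii form a round $k$-sphere $S'$ which contains $\xi$ and agrees with $S$ near $\eta$. So every point lies in a round $k$-sphere, and $\bd X$ is geodesically complete.

Call a point \emph{regular} if some round $k$-sphere is a neighborhood of it in $\bd X$. The regular points form an open set.

\smallskip
\emph{Step 1: Let $\eta\in A_S(\xi)$ and $\eps>0$. If every $\xi'\in B(\xi,\eps)$ has at most one antipode in $S\cap B(\eta,\eps)$, then $\xi$ is regular.}
The point $\eta$ is isolated in $A_S(\xi)$. Take $S'$ as above, and shrink $\eps$ so that $S$ and $S'$ agree in $B(\eta,\eps)$. For $\xi'\in B(\xi,\eps)$, each point of $A_{S'}(\xi')$ has distance more than $\pi-\eps$ from $\xi$, so it lies in $B(\eta,\eps)$. Thus $A_{S'}(\xi')$ is a single point, and $\xi'\in S'$.

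\smallskip
\emph{Step 2: Regular points exist.}
Fix $S$ and a countable basis of its topology. For basis sets $V_0,V$ with $\overline{V_0}\subset V$, consider the set of all $\xi$ for which $A_S(\xi)$ meets $\overline{V_0}$ and has at most one point in $V$. These sets are closed, by continuity of $A_S$. They cover $\bd X$, since each $A_S(\xi)$ has an isolated point. By Baire's theorem one of them has an interior point, and Step~1 applies to it.

\smallskip
\emph{Step 3: Antipodes of regular points are regular.}
Let $B(\eta,\eps)\subset S$ with $\eps<\pi/4$. By Step~1, it suffices to show that no $\xi'$ has two antipodes in this ball. Otherwise it has two, $\eta_1$ and $\eta_2$, of which $\eta_1$ is isolated in $A_S(\xi')$. Some $q\in\overline{\eta_1\eta_2}$ then satisfies
\[
\angle(q,\eta_1)=\dist\big(q,A_S(\xi')\setminus\{\eta_1\}\big)>0.
\]
So $q$ has two nearest points in $A_S(\xi')$. By \eqref{distance}, the geodesic $\overline{\xi'q}$ extends beyond $q$ in two different directions. This is impossible, because $\Sigma_q(\bd X)=\Sigma_qS$ is a round sphere.

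\smallskip
If there are non-regular points, (B1) applies to the set of these. Otherwise every round $k$-sphere $S$ is open and closed. Each point lies in a connected sphere $S'$ meeting $S$, so $\bd X=S$, which is a join.
\end{proof}

\subsection{Discrete boundaries}

If $\dim\bd X=0$, any two distinct boundary points are antipodes. Lemma~\ref{uses}(b) then says that asymptotic lines meet, after they have been replaced by parallel lines. We show that no replacement is needed.

\begin{lemma}\label{merge}
Let $X$ be locally compact and geodesically complete, with the polygon property and $\dim\bd X=0$. Then any two asymptotic rays share a subray.
\end{lemma}
\begin{proof}
Rays extend to lines. So by Lemma~\ref{uses}(b) it suffices to show that $P(\eta,\xi)=\R\times Y$ is a single line whenever $\eta\ne\xi$. Since $\bd Y=\emptyset$, the space $Y$ is compact. Normalize $b_\eta(t,y)=-t$ and $b_\xi(t,y)=t$, so that $b_\eta+b_\xi\ge0$ on $X$.

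For $\xi'\ne\eta$, let $Y(\xi')$ be the set of $y\in Y$ for which $\R\times\{y\}$ meets $P(\eta,\xi')$. By Lemma~\ref{uses}(b), finitely many of these sets always intersect. So some $y_0$ lies in all their closures. Put $p=(0,y_0)$, and suppose there is $y_1\in Y$ with $D:=d(y_0,y_1)>0$.

For integers $T\ge D$, let $\xi_T$ be the endpoint of a ray from $p$ through $(-T,y_1)$, and normalize $b_{\xi_T}(p)=0$. Then $b_{\xi_T}\to b_\xi$ locally uniformly. Choose $y_T\in Y(\xi_T)$ with $y_T\to y_0$. Choose a line from $\xi_T$ to $\eta$ which meets $\R\times\{y_T\}$, and let $q_T$ be its point with $b_\eta(q_T)=0$. This point minimizes $b_\eta+b_{\xi_T}$. Comparing with the value at $(-T,y_1)$, we get
\[
b_{\xi_T}(q_T)\le T-\sqrt{T^2+D^2}\le-\frac{D^2}{3T}.
\]
Since $b_\xi(q_T)\ge0$, it follows that
\begin{equation}\label{tilt}
(b_\xi-b_{\xi_T})(q_T)\ge\frac{D^2}{3T}.
\end{equation}

We claim that $q_T\to p$. On $\overline{pq_T}$ both $b_\eta$ and $b_{\xi_T}$ are non-positive. So these segments accumulate only in the compact set $\{b_\eta\le0,\ b_\xi\le0\}=\{0\}\times Y$. Hence $(q_T)$ is bounded, and each accumulation point has the form $(0,y)$. For large $t$ we have $\phi_{\eta,t}(q_T)=(t,y_T)$. Thus $d(y,y_T)\le d((0,y),q_T)$, which gives $y=y_0$.

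The rays $\overline{p\xi}$ and $\overline{p\xi_T}$ are at most $2D$ apart at time $T$. So for $x\in B(p,1)$, the rays $\overline{x\xi}$ and $\overline{x\xi_T}$ are at most $2D+2$ apart at that time, and $\angle_x(\xi,\xi_T)=O(1/T)$ uniformly in $x$. By \eqref{lip}, the left side of \eqref{tilt} is at most $O(1/T)\,d(p,q_T)=o(1/T)$. This is a contradiction.
\end{proof}

\begin{proposition}\label{tree}
Let $X$ be locally compact, geodesically complete and finite-dimensional. If any two asymptotic rays share a subray, then $X$ is a tree.
\end{proposition}
\begin{proof}
Suppose $n:=\dim X\ge2$. By (D3), countably many open biLipschitz charts cover $X$ up to a null set. We identify them with open subsets of $\R^n$. The function $Q:=d^2/2$ satisfies the quadrilateral inequality of CAT(0) spaces \cite{BN}:
\begin{equation}\label{quad}
|Q(x,z)-Q(x',z)-Q(x,z')+Q(x',z')|\le d(x,x')\,d(z,z').
\end{equation}
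Apply Rademacher's theorem to $Q(\cdot,z)$ for $z$ in a countable dense set. By \eqref{quad}, almost every point $x$ of a chart is then \emph{good}, in the sense that all functions $Q(\cdot,z)$ are differentiable at $x$, uniformly for $z$ in compact sets. For good $x$, let $\Lambda_x(z)\in\R^n$ be the gradient of $Q(\cdot,z)$ at $x$. By \eqref{quad}, the map $\Lambda_x:X\to\R^n$ is Lipschitz, with a constant depending only on the chart.

If $w\ne x$ lies on $\overline{xz}$, then $d(\cdot,z)-d(\cdot,w)$ has a maximum at $x$. Hence
\begin{equation}\label{hom}
\Lambda_x(z)/d(x,z)=\Lambda_x(w)/d(x,w).
\end{equation}
On a product of two charts, $D\Lambda_x(z)$ and the transpose of $D\Lambda_z(x)$ both represent the mixed second distributional derivative of $Q$. So they agree almost everywhere.

Fix $o\in X$. Let $E$ be the Borel set of pairs $(x,z)$ for which $\overline{zx}$ and $\overline{zo}$ share a non-trivial initial segment. For good $z$, the map $\Lambda_z$ sends $\{x:(x,z)\in E\}$ into $\R\cdot\Lambda_z(o)$, by \eqref{hom}. So $D\Lambda_z$ has rank at most one almost everywhere on this set. By the symmetry just noted and Fubini's theorem, there is a good point $x$ such that $D\Lambda_x$ has rank at most one almost everywhere on $E_x:=\{z:(x,z)\in E\}$. As $n\ge2$, the area formula shows that $\Lambda_x(E_x)$ is a null set.

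Every $z\neq x$ lies on a ray from $x$. This ray shares a subray with a ray from $o$, so it eventually runs in $E_x$. By \eqref{hom},
\[
\Lambda_x(X)\subset\{0\}\cup\bigcup_{j\ge1}\tfrac1j\,\Lambda_x(E_x),
\]
and so $\Lambda_x(X)$ is a null set.

On the other hand, for small $h\in\R^n\setminus\{0\}$, extend the segment from $x$ to $x+h$ to a point $z_h$ at distance one from $x$. Uniform differentiability gives
\[
\langle\Lambda_x(z_h),h\rangle=Q(x+h,z_h)-Q(x,z_h)+o(|h|)=-d(x,x+h)+o(|h|)<0.
\]
By \eqref{hom}, also $\langle\Lambda_x(x+h),h\rangle<0$. So $\Lambda_x$ has non-zero degree over $0$ on a small ball around $x$, and its image contains a neighborhood of $0$. This is a contradiction.
\end{proof}

\section{The Results}

\subsection{Almost closed polygons}

\begin{theorem}\label{gap}
For every Hadamard space $X$ and every weighted configuration $c$ on $\bd X$, we have $\inf_xd(x,\Phi_c(x))=\delta(c)$. If $\delta(c)>0$, then $\slope_c$ attains its minimum.
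\end{theorem}
\begin{proof}
Call the infimum $\tau$. Summing \eqref{step} gives $b_\eta(\Phi_c(x))-b_\eta(x)\le\slope_c(\eta)$ for all $x$ and $\eta$. Hence $\tau\ge\delta(c)$.

Suppose $\tau>0$. Fix $o\in X$, put $f=b_c-b_c(o)$, and take points $x_j$ from Lemma~\ref{escape}. Then $d(o,\Phi_c(x_j))\ge d(o,x_j)+\tau$. By Lemma~\ref{basic}, $f(x_j)\le-\tau\,d(o,x_j)+M^2/2$. Therefore
\[
s:=\limsup_{d(o,y)\to\infty}\frac{-f(y)}{d(o,y)}\in[\tau,M].
\]
Choose points $y_j$ realizing this limit, with $r_j:=d(o,y_j)$ increasing. For $i<j$, let $y'$ be the point of $\overline{oy_j}$ at distance $r_i$ from $o$. Let $\theta$ be the comparison angle at $o$ between $y_i$ and $y'$, and let $w$ be their midpoint. Then $d(o,w)\le r_i\cos(\theta/2)$. By convexity, $-f(w)\ge(s-\eps_i)r_i$, where $\eps_i\to0$ is independent of $j$. In particular $d(o,w)\to\infty$ as $i\to\infty$, and the definition of $s$ forces $\theta\to0$.

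So the segments $\overline{oy_j}$ converge to a ray $\overline{o\eta}$. By convexity again, $\slope_c(\eta)\le-s\le-\tau$. This proves both claims.
\end{proof}

\subsection{Stable configurations}

For CAT($-1$) spaces, weak contractions of convex sets without rays are treated in \cite{Pi}. The way in which we obtain a monotone Busemann function below is also known; compare \cite{GV}.

\begin{theorem}\label{stable}
Let $c$ be a stable configuration on the boundary of a Hadamard space $X$. Suppose that for some $o\in X$ the convex set
\[
L:=\{x\in X: b_c(x)\le b_c(o)+M^2/2\}
\]
has finite telescopic dimension. Then $c$ is a Gauss map of a polygon.
\end{theorem}
\begin{proof}
Let $\pr$ be the nearest point projection to $L$, and put $\Psi:=\pr\circ\,\Phi_c:L\to L$. Suppose $\Psi(x)=x\ne\Phi_c(x)$. Since $o\in L$, we have $d(o,\Phi_c(x))>d(o,x)$. By Lemma~\ref{basic}, $x$ is then an interior point of $L$. But an interior point is not the projection of any other point. So it suffices to find a fixed point of $\Psi$.

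By stability, $L$ contains no ray. By (D2) and Zorn's lemma, there is a minimal non-empty closed convex $\Psi$-invariant set $K\subset L$. Assume that $\Psi$ has no fixed point. Fix $p\in K$, and take $x_j\in K$ from Lemma~\ref{escape}, with base point $p$. The segments $\overline{px_j}$ and $\overline{p\,\Psi(x_j)}$ define the same ray $\overline{p\eta}$ in $K^\omega$. Normalize $b_\eta(p)=0$.

Let $y\in K$ and $a=d(p,y)$. If $z_t\in\overline{pz}$ has distance $t>a$ from $p$, comparison gives
\[
0\le\big(d(y,z_t)-t\big)-\big(d(y,z)-d(p,z)\big)\le\frac{a^2}{2(t-a)}.
\]
So $b_\eta(y)=\lim_\omega\big(d(y,x_j)-d(p,x_j)\big)$, and the same holds with $\Psi(x_j)$ in place of $x_j$. Consequently
\[
b_\eta(\Psi(y))=\lim\nolimits_\omega\big(d(\Psi(y),\Psi(x_j))-d(p,\Psi(x_j))\big)\le b_\eta(y).
\]
The sublevel sets of $b_\eta|_K$ are thus invariant. By minimality, $b_\eta$ is constant on $K$.

It follows that the rays from $K$ to $\eta$ meet all segments of $K$ at right angles. Any two of them span a flat half-strip \cite[II.9.3]{BH}, so $K^\omega$ contains an isometric copy of $K\times[0,\infty)$. Hence $K^\omega$ has larger telescopic dimension than $K$. This is absurd, since an asymptotic cone of $K^\omega$ is an asymptotic cone of $K$ along a product of ultrafilters.
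\end{proof}

If $L$ is unbounded, then $X^\omega$ contains a ray on which $b_c$ is bounded above. So $L$ is bounded whenever $c$ is stable on $X^\omega$, and in particular when $c$ is stable and $X$ is locally compact. Theorem~\ref{stable} therefore contains \cite[Cor.~3.9]{Ba}.

\begin{example}\label{tripods}
Stability alone is not sufficient. Let $T$ be the union of three rays with a common origin $z$ and with ends $e_1,e_2,e_3$. Choose $p\in T$ with $d(p,z)=1$, and form the Hadamard space
\[
X:=\Big\{(x_j)_{j\ge1}: x_j\in T,\ \sum_jd(x_j,p)^2<\infty\Big\}
\]
with the $\ell^2$-metric. A point $\eta\in\bd X$ is given by speeds $\alpha_j\ge0$ with $\sum\alpha_j^2=1$, together with an end $\eta_j$ of $T$ for each $j$ with $\alpha_j>0$. Let $\xi_i$ have the speeds $a_j=2^{-j/2}$ and the end $e_i$ in every factor. Let $c$ consist of $\xi_1,\xi_2,\xi_3$ with weights one. Then
\[
\slope_c(\eta)=-\sum_ja_j\alpha_j\sum_{i=1}^3\cos\angle(\eta_j,e_i)=\sum_ja_j\alpha_j>0,
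\]
so $c$ is stable. In the $j$-th factor, $\Phi_c$ makes three steps of length $a_j$. A point at distance more than $3a_j$ from $z$ makes one step away from $z$ and two towards it. So a fixed point would satisfy $d(x_j,p)\ge1-3a_j$ for all $j$. No point of $X$ does.
\end{example}

\subsection{Proof of the Main Theorem}

Part~1 is Theorem~\ref{gap}. Part~2 follows from Theorem~\ref{stable}, the remark after it, and Example~\ref{tripods}. Euclidean buildings have the polygon property by \cite[Thm.~3.8]{Ba}. It remains to prove the converse.

\begin{theorem}\label{converse}
A locally compact, geodesically complete, finite-dimensional Hadamard space with the polygon property is a Euclidean building.
\end{theorem}
\begin{proof}
We may assume that $X$ is not a point. Then $X$ is separable, $\bd X\ne\emptyset$, and every boundary point has an antipode. By (D2), $k:=\dim\bd X$ is finite. We use induction on $k$.

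If $k=0$, then $X$ is a tree, by Lemma~\ref{merge} and Proposition~\ref{tree}. If $k\ge1$, Proposition~\ref{joinOrBuilding} leaves two cases.

\smallskip
\emph{Case 1: $\bd X$ is a join.} By (B2), $X=X_1\times X_2$ with $\dim\bd X_i<k$. Both factors satisfy our assumptions, by Lemma~\ref{uses}(a). So they are Euclidean buildings, and so is $X$.

\smallskip
\emph{Case 2: $\bd X$ is a building and not a join.} By (B3), $X$ is a Euclidean building or a symmetric space of non-compact type. Such a symmetric space contains a totally geodesic plane of constant negative curvature. In this plane, distinct asymptotic lines are disjoint. This is excluded by Lemma~\ref{uses}(a) and (b).
\end{proof}

\begin{proof}[Proof of the Corollary]
On $\lim_\omega(X,x_j)$, the weak contraction of the pushed forward configuration is $(y_j)\mapsto(\Phi_c(y_j))$ \cite[Lemma~2.2]{Ba}. It has a fixed point for some choice of base points if and only if $\inf_xd(x,\Phi_c(x))=0$. So the first claim follows from Theorem~\ref{gap}.

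Let $X$ be a Euclidean building. By the polygon property we may assume $\delta:=\delta(c)>0$. Choose $\eta$ with $\slope_c(\eta)=-\delta$. The homogeneous extension $F$ of $\slope_c$ to the Euclidean cone over $\bd X$ is convex, and $F(v)\ge-\delta|v|$. Let $v_t$, $0\le t\le1$, be the segment in the cone from $\eta$ to $\theta\in\bd X$. Then
\[
-\delta|v_t|\le F(v_t)\le-(1-t)\delta+t\,\slope_c(\theta).
\]
Equality holds at $t=0$. Differentiating the outer terms there gives $\slope_c(\theta)\ge-\delta\cos\angle(\eta,\theta)$. Now append to $c$ an antipode of $\eta$ with weight $\delta$. The result is semistable by \eqref{anti}, so it is a Gauss map of a polygon. The first vertex $x$ of this polygon satisfies $d(x,\Phi_c(x))=\delta$.
\end{proof}

\section{Remarks on the Hypotheses}

Geodesic completeness cannot be omitted from Theorem~\ref{converse}. By Lemma~\ref{uses}(a), every closed convex subset of a Euclidean building has the polygon property.

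Neither can local compactness. Attach a separate ray to each boundary point of a closed Euclidean disc. The result is a geodesically complete Hadamard space of dimension two which is not a building. A semistable configuration on its boundary is either stable, or puts exactly half of its weight on one end. In the first case Theorem~\ref{stable} applies. In the second, $\Phi_c$ fixes all points far out on the corresponding ray.

The assumption of finite dimension holds automatically if the isometry group is cocompact, since locally compact, geodesically complete Hadamard spaces are locally finite-dimensional \cite{LN}. We do not know whether it can be omitted in general.

\end{document}
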